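\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{exms}[subsection]{Examples}
\newtheorem{tit}[subsection]{}
\newtheorem{stit}[subsubsection]{}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\Ho}{\mathbf{Ho}}

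\begin{document}
\title{Commutative and associative homotopy types\\ over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a commutative ring. We show that the homotopy category of commutative dg $k$-algebras with homology in degrees $0,\dots,n$ maps faithfully to the homotopy category of associative dg $k$-algebras if and only if $n!$ is invertible in $k$. The same functor is injective on isomorphism classes if and only if $(n+1)!$ is invertible. Both statements hold for simplicial commutative algebras as well.
\end{abstract}

\section*{Introduction}

Commutative rings form a full subcategory of associative rings. The corresponding statement in homotopy theory is false, because a zigzag of quasi-isomorphisms between commutative dg algebras may pass through noncommutative ones. Two questions remain. Is a homotopy class of commutative maps determined by its associative homotopy class? Is a commutative homotopy type determined by its associative homotopy type? Over a field of characteristic zero, Campos, Petersen, Robert-Nicoud and Wierstra have answered both in the affirmative, cf. \cite{C2} resp. \cite{C1}; the case of formal algebras is due to Saleh \cite{S}.

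We determine, for every commutative base ring $k$, the exact range of degrees in which these two theorems hold. Let $p$ be the least prime which is not invertible in $k$. The first question has a positive answer for algebras with homology in degrees $0,\dots,p-1$, and a negative answer as soon as degree $p$ is allowed. The second has a positive answer in degrees $0,\dots,p-2$, and a negative answer as soon as degree $p-1$ is allowed. No flatness, finiteness or augmentation is assumed. The same bounds hold for simplicial commutative algebras, so they do not reflect a defect of strict commutativity. All our algebras are non-negatively graded, and our positive results concern bounded homology only; they do not recover the unbounded theorems of \cite{C1}, \cite{C2}.

Flynn-Connolly \cite{F} has shown by means of secondary operations that the second question can have a negative answer for strictly commutative dg algebras in positive characteristic. The linear form of the problem, which compares commutative cohomology with Hochschild cohomology, goes back to Barr \cite{B} and Quillen \cite{Q}; see also Antieau and Vezzosi \cite{AV}. Our counterexamples come from the cone over the $p$-th Veronese embedding of $\PP^p$. They rest on the mechanism by which Antieau, Bhatt and Mathew \cite{ABM} showed that the Hochschild-Kostant-Rosenberg spectral sequence need not degenerate.

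The proofs in characteristic zero use Koszul duality and the Poincar\'e-Birkhoff-Witt theorem. We use instead the description of self-homotopies of an algebra map by Hochschild homology, in which the denominators can be followed exactly. This yields the theorem on maps. The theorem on homotopy types is deduced from the theorem on maps over $k[t]$.\vspace{3ex}

The article is organized in four sections and an appendix.\vspace{1ex}

Section $1$ constructs a model structure on truncated commutative dg algebras and identifies its homotopy theory with that of truncated simplicial commutative algebras.

Section $2$ collects the properties of Hochschild homology which we need, and relates it to loops in spaces of algebra maps.

Section $3$ proves the two comparison theorems.

Section $4$ shows that their hypotheses cannot be weakened, and spells out the result over fields and over the integers.

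The Appendix constructs the filtered models used in Section $3$.

\section{Truncated algebras}

This section shows that, in the degrees which concern us, we may pass freely between dg and simplicial commutative algebras. We fix a commutative ring $k$ and write $p$ for the least prime which is not invertible in $k$, with $p=\infty$ if $k$ is a $\QQ$-algebra. Thus $n!$ is invertible in $k$ iff $n<p$.

\begin{tit}\emph{Three homotopy theories.}\label{three}\end{tit}

Algebras are unital. Complexes are non-negatively graded, with differential of degree $-1$. A \emph{commutative} dg algebra is graded commutative and satisfies $x^2=0$ for $x$ of odd degree. We denote by $\cS(k)$, $\cC(k)$ and $\cA(k)$ the $\infty$-categories obtained by inverting the weak equivalences of simplicial commutative, commutative dg and associative dg $k$-algebras. Normalization, with the shuffle product, and forgetting commutativity define functors
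$$\cS(k)\overset{\NN}{\longrightarrow}\cC(k)\longrightarrow\cA(k).$$
We identify $\cA(k)$ with the $\infty$-category of connective $E_1$-algebras over $k$, cf. \cite[7.1.4]{HA}. The composite functor preserves limits. An algebra or a module is \emph{$n$-truncated} if its homology vanishes in degrees $>n$, and \emph{$n$-connective} if its homology vanishes in degrees $<n$.

A map $X\to Y$ of commutative (resp. associative) dg algebras is \emph{semi-free} if $Y$ is obtained from $X$ by adjoining a well-ordered set of free commutative (resp. associative) variables, the differential of each lying in the subalgebra generated by $X$ and the preceding variables. Every map factors as a semi-free map followed by a surjective quasi-isomorphism. In the commutative case, $Y$ is then a semi-free $X$-module, so that $Y\otimes_X-$ computes the derived tensor product.

\begin{tit}\emph{Strict truncation.}\label{trunc}\end{tit}

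Let $\Com_m(k)$ be the category of commutative dg algebras which vanish in degrees $>m$. Its inclusion into all commutative dg algebras has the left adjoint
$$\tau X=X/(X_{>m}+dX_{m+1}).$$
Both functors preserve quasi-isomorphisms, and $X\to\tau X$ is a quasi-isomorphism iff $X$ is $m$-truncated. The localization of $\Com_m(k)$ is therefore the full subcategory $\cC_{\leq m}(k)$ of $m$-truncated objects of $\cC(k)$. We define $\cS_{\leq m}(k)\subset\cS(k)$ in the same way.

\begin{prp}\label{model}For $m\leq 2p-2$, the category $\Com_m(k)$ carries a combinatorial model structure whose weak equivalences are the quasi-isomorphisms and whose fibrations are the maps which are surjective in positive degrees. The functor $\tau$ takes semi-free maps to cofibrations.\end{prp}

\begin{proof}Complexes concentrated in degrees $0,\dots,m$ have a cofibrantly generated model structure with these weak equivalences and fibrations. The generating cofibrations are the truncations of the usual ones. The generating trivial cofibrations are the maps $0\to D(j)$ for $1\leq j\leq m$, where $D(j)$ has basis $y,dy$ with $y$ of degree $j$.

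The forgetful functor from $\Com_m(k)$ preserves filtered colimits. By the transfer principle \cite[2.5]{BM}, it suffices to show that sequential colimits of pushouts of free maps on generating trivial cofibrations are quasi-isomorphisms. Such a pushout has the form $X\to\tau(X\otimes E)$, where $E$ is the free commutative dg algebra on $D(j)$. For odd $j$, the complex $E$ is the sum of $k$ and a contractible complex. For even $j$, it is the sum of $k$ and the two-term complexes
$$k\cdot y^i\overset{i}{\longrightarrow}k\cdot y^{i-1}dy,\qquad i\geq 1.$$
These are contractible for $i<p$, and lie in degrees $\geq 2p-1>m$ for $i\geq p$. Hence $X\to X\otimes E$ is a homology isomorphism in degrees $\leq m$. Since quasi-isomorphisms are closed under transfinite composition, the transfer applies. The last assertion follows from the description of the generating cofibrations.\end{proof}

\begin{prp}\label{equiv}For $m\leq 2p-2$, normalization induces an equivalence $\cS_{\leq m}(k)\simeq\cC_{\leq m}(k)$.\end{prp}

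\begin{proof}Both sides are presentable. On both sides, the forgetful functor to $m$-truncated complexes is a conservative right adjoint, cf. (\ref{model}), and $\NN$ commutes with these functors. Thus $\NN$ is conservative and preserves limits.

It also preserves colimits. Indeed, it preserves the initial object and filtered colimits. Pushouts are on both sides truncated derived tensor products, cf. (\ref{three}) and (\ref{model}), and these agree by the Eilenberg-Zilber theorem.

Consequently, $\NN$ has a left adjoint $Q$. On either side, $k[x]$ corepresents the underlying space. Hence $Q(k[x])=k[x]$, and the unit $X\to\NN QX$ is an equivalence for $X=k[x]$. The objects at which the unit is an equivalence are closed under colimits. Moreover $k[x]$ generates $\cC_{\leq m}(k)$ under colimits, since it corepresents a conservative functor. The unit is therefore always an equivalence, and so is the counit because $\NN$ is conservative.\end{proof}

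\section{Hochschild homology and loops}

In this section, all algebras are objects of $\cS(k)$ and all constructions are derived. For modules over an algebra $A$, the group of homotopy classes of $A$-linear maps is denoted $[-,-]$.

\begin{tit}\emph{The cotangent complex.}\label{cot}\end{tit}

We write $L=L_{A/k}$. For an $A$-algebra $B$ and a connective $B$-module $M$, the lifts of $A\to B$ to the trivial square-zero extension $B\oplus M$ correspond to $A$-linear maps $L\to M$. We shall use the following two facts, cf. \cite[25.3]{SAG} and \cite[2.2.1]{TV}.\vspace{1ex}

(a) Let $B$ be $n$-truncated, with $n\geq1$. Then $B$ is the pullback of the zero section $\pi_0B\to\pi_0B\oplus(\pi_nB)[n+1]$ along an algebra map
$$\kappa:\tau_{\leq n-1}B\to\pi_0B\oplus(\pi_nB)[n+1]$$
over $\pi_0B$.

(b) Let $X\to Y$ be an isomorphism on $\pi_0$. Then its cofibre is $i$-connective iff $L_{Y/X}\otimes_Y\pi_0Y$ is $i$-connective.

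\begin{tit}\emph{The Hochschild-Kostant-Rosenberg filtration.}\label{hkr}\end{tit}

Let $\HH=A\otimes_{A\otimes A}A$ be the tensor of $A$ with the circle. It is an augmented $A$-algebra. If $A$ is smooth, then $\pi_*\HH$ is the algebra $\Omega^*_A$ of differential forms, and we put $F^j=\tau_{\geq j}\HH$. Left Kan extension from polynomial algebras yields for every $A$ a decreasing filtration by $A$-modules such that
$$\HH=A\oplus F^1,\qquad \gr^j=F^j/F^{j+1}=(\Lambda^jL)[j],$$
and such that $F^j$ is $j$-connective, cf. \cite[2.2]{BMS}. The filtration commutes with localization of $A$.

We have $L_{\HH/A}\otimes_{\HH}A=L[1]$. The universal derivation restricts to a map
$$\pi:F^1\to L[1],$$
which is the projection onto $\gr^1$. For polynomial $A$, this holds because $\pi$ is an isomorphism on $\pi_1$, and the general case follows by Kan extension.

The based self-map of the circle of degree $a$ induces an $A$-linear endomorphism $\psi^a$ of $\HH$, the \emph{Adams operation}, cf. Loday \cite{L}. For polynomial $A$, it is an algebra map which acts on $\pi_1$ by $a$, and hence on $\pi_j$ by $a^j$. For every $A$, it is therefore a filtered endomorphism which is homotopic to $a^j$ on $\gr^j$.

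\begin{lma}\label{split}Assume that $n\geq1$ and that $n!$ is invertible in $k$.

(a) There is a combination $e=\sum_{a=1}^nc_a\psi^a$, with $c_a\in\ZZ[1/n!]$ and $\sum c_aa=1$, such that $e^n$ is null on $F^2/F^{n+1}$.

(b) The projection $\pi:F^1/F^{n+1}\to L[1]$ has an $A$-linear section.\end{lma}

\begin{proof}The determinant of the matrix $(a^j)_{1\leq a,j\leq n}$ is a product of non-zero integers of absolute value at most $n$. We can thus choose the $c_a$ so that $\sum c_aa^j$ equals $1$ for $j=1$ and $0$ for $2\leq j\leq n$. Then $e$ is null on $\gr^2,\dots,\gr^n$, which gives (a). The boundary map $\partial:L[1]\to(F^2/F^{n+1})[1]$ commutes with $e$. Hence $\partial=\partial e^n=e^n\partial=0$, which gives (b).\end{proof}

For an $A$-algebra $B$, we denote by $\pi_1^c(B)$ resp. $\pi_1^a(B)$ the fundamental group of $\Map_{\cS(k)}(A,B)$ resp. $\Map_{\cA(k)}(A,B)$, based at the structure map.

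\begin{lma}\label{loops}There are bijections, natural in the $A$-algebra $B$,
$$\pi_1^c(B)\cong\pi_0\Map_{A\text{-}\mathrm{alg}}(\HH,B),\qquad\pi_1^a(B)\cong[F^1,B],$$
under which the forgetful map $\pi_1^c(B)\to\pi_1^a(B)$ is restriction to $F^1$.

If $B_0$ is a discrete $A$-algebra and $M$ is a connective $B_0$-module, the forgetful map for $B=B_0\oplus M$ is $\pi^*:[L[1],M]\to[F^1,M]$.\end{lma}

\begin{proof}Two maps $f,g:A\to B$ turn $B$ into an $A\otimes A$-algebra. A path from $f$ to $g$ in $\Map_{\cS(k)}(A,B)$ is the same as a map of $A\otimes A$-algebras $A\to B$.

A path from $f$ to $g$ in $\Map_{\cA(k)}(A,B)$ transports the bimodule map $f:A\to{}_fB_f$ to a bimodule map $A\to{}_fB_g$ under $A\otimes A$. This construction is natural in $(B,f,g)$. For $f=g$, it identifies the loop space of $\Map_{\cA(k)}(A,B)$ with the space of bimodule maps $A\to B$ under $A\otimes A$, cf. Dwyer-Hess \cite{DH} or \cite[4.8.5]{HA}. A commutative path is the image of the constant path at the identity of $A$ under the corresponding map of $A\otimes A$-algebras. By naturality, it is therefore sent to the underlying bimodule map.

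For $f=g$, the action of $A\otimes A$ on $B$ factors through $A$. Extension of scalars turns the two kinds of loops into $A$-algebra maps $\HH\to B$ resp. $A$-module maps $\HH\to B$ under $A$. Since $\HH=A\oplus F^1$, this proves the first assertion.

For the second, note that $[F^1,B_0]=0$, and that $A$-algebra maps $\HH\to B_0\oplus M$ are given by derivations into $M$. The latter are induced from the universal derivation, cf. (\ref{hkr}).\end{proof}

\section{Comparison theorems}

We first treat maps. The point is that an associative loop can be replaced by a commutative one without changing its effect on the next Postnikov stage, provided this effect is already commutative.

\begin{thm}\label{maps}Assume that $n!$ is invertible in $k$. Let $A$ and $B$ be objects of $\cS(k)$ (resp. $\cC(k)$), with $B$ $n$-truncated. If two maps $A\to B$ are homotopic in $\cA(k)$, then they are homotopic in $\cS(k)$ (resp. $\cC(k)$).\end{thm}

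\begin{proof}Replacing $A$ by its $n$-truncation changes none of the mapping spaces. As $n\leq 2p-2$, it suffices by (\ref{equiv}) to treat $\cS(k)$. We argue by induction on $n$. For $n=0$, both mapping spaces are the set of algebra maps $\pi_0A\to B$.

Let $n\geq1$, and let $f,g:A\to B$ be homotopic in $\cA(k)$. Put
$$B'=\tau_{\leq n-1}B,\qquad M=(\pi_nB)[n+1],\qquad K=\pi_0B\oplus M.$$
We regard the pullback square of (\ref{cot}a) as a square of $A$-algebras by means of $f$. In both theories, we restrict attention to the maps which induce the homomorphism $\pi_0f=\pi_0g$. The square then yields compatible fibre sequences
$$\Map(A,B)\to\Map(A,B')\overset{\kappa}{\to}\Map(A,K).$$
The fundamental group of the base acts on the components of the fibre. Two components lie in the same orbit iff they have the same image in $\pi_0\Map(A,B')$, and the stabilizer of $f$ is the image of $\kappa$ on fundamental groups.

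By induction, $f$ and $g$ become homotopic as commutative maps to $B'$. Hence $g\simeq\delta\cdot f$ for some $\delta\in\pi_1^c(K)=[L[1],M]$. The image of $\delta$ in $\pi_1^a(K)$ stabilizes $f$. By (\ref{loops}), there is thus an $A$-linear map $\lambda:F^1\to B'$ with $\kappa\lambda=\delta\pi$. We have to show that $\delta$ lies in the image of $\pi_1^c(B')$.

Put $G=F^1/F^{n+1}$. Since $F^{n+1}$ is $(n+1)$-connective, the map $[G,B']\to[F^1,B']$ is bijective and the map $[G,K]\to[F^1,K]$ is injective. We may therefore regard $\lambda$ as a map out of $G$, and the equation $\kappa\lambda=\delta\pi$ holds on $G$. Choose a section $s:L[1]\to G$ of $\pi$, cf. (\ref{split}b).

The composite $L[1]\overset{s}{\to}G\to\tau_{\leq n}F^1\to\tau_{\leq n}\HH$ extends to a map of augmented $A$-algebras
$$\sigma:\Sym_A(L[1])\to\tau_{\leq n}\HH.$$
Consider the cotangent complexes over $A$ of these two algebras, tensored down to $A$. The first is $L[1]$. By (\ref{cot}b), the second has the same $n$-truncation as that of $\HH$, namely $\tau_{\leq n}(L[1])$. The map induced by $\sigma$ on these truncations is $\tau_{\leq n}(\pi s)$, which is the identity. By (\ref{cot}b) again, the cofibre of $\sigma$ is $(n+1)$-connective. Hence $\sigma$ is an equivalence on $(n-1)$-truncations.

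As $B'$ is $(n-1)$-truncated, the algebra map $\Sym_A(L[1])\to B'$ defined by $\lambda s$ therefore extends along $\sigma$. We obtain an $A$-algebra map $\mu:\HH\to B'$ whose restriction $\bar\mu:G\to B'$ satisfies $\bar\mu s=\lambda s$. Let $\delta'\in\pi_1^c(K)$ be the image of $\mu\in\pi_1^c(B')$. Then $\delta'\pi=\kappa\bar\mu$ on $F^1$ by (\ref{loops}), and hence on $G$. It follows that
$$\delta'=\delta'\pi s=\kappa\bar\mu s=\kappa\lambda s=\delta\pi s=\delta.$$
Thus $\delta$ stabilizes $f$ in the commutative theory, and $g\simeq f$.\end{proof}

We shall need the following strict consequence. We write $\Der(T,N)$ for the complex of derivations from a dg algebra $T$ to a dg bimodule $N$, with differential $[d,-]$.

\begin{cor}\label{der}Assume that $m!$ is invertible in $k$. Let $T$ be a semi-free commutative dg $k$-algebra and $N$ a dg $T$-module, both $m$-truncated. For any quasi-isomorphism of associative dg algebras $f:U\to T$, the map
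$$f^*:H_0\Der(T,N)\to H_0\Der(U,N)$$
is injective.\end{cor}

\begin{proof}The module of K\"ahler differentials of $T$ is semi-free, so $\Der(T,-)$ preserves quasi-isomorphisms. We may thus assume that $N$ vanishes in degrees $>m$. It is then a module over the algebra $\bar T=\tau T$, which is cofibrant in $\Com_m(k)$ by (\ref{model}).

Let $N^I$ be the connective cover of the complex of maps from the normalized chains of $\Delta[1]$ to $N$. Then $\bar T\oplus N^I$ is a path-object for the fibrant object $\bar T\oplus N$ of the slice category $\Com_m(k)/\bar T$. For any associative dg algebra over $\bar T$, the homotopies defined by this path-object are exactly the derivations of degree one which bound the difference of the two given derivations.

Let $\xi$ be a $0$-cycle of $\Der(T,N)$ such that $\xi f$ is a boundary. The two sections $(1,0)$ and $(1,\xi)$ of $\bar T\oplus N\to\bar T$ become homotopic after composition with the quasi-isomorphism $U\to\bar T$. They are thus homotopic in $\cA(k)$, and by (\ref{maps}) also in $\Com_m(k)$. Choose a left homotopy $Z\to\bar T\oplus N$ between them. Its projection $Z\to\bar T$ makes $Z$ a cylinder-object for $\bar T$ in the slice category. The two sections are therefore left homotopic in the slice category, and hence right homotopic with respect to $\bar T\oplus N^I$. This says that $\xi$ is a boundary.\end{proof}

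We now turn to homotopy types. A \emph{weighted} dg algebra has a second grading, by weight, which is compatible with the product, is preserved by the differential and contributes no signs. We give $t\in k[t]$ degree $0$ and weight $-1$. A graded algebra $H$ is regarded as a weighted dg algebra with zero differential, by putting $H_w$ in weight $w$.

\begin{prp}\label{filtered}Let $A$ and $B$ be commutative dg $k$-algebras which are equivalent in $\cA(k)$, and identify $H=H_*(A)$ with $H_*(B)$ by such an equivalence. Then there exist

(a) a semi-free weighted commutative dg $k$-algebra $(T_0,d_0)$, whose elements of degree $i$ have weights in $[0,i]$, with a quasi-isomorphism $T_0\to H$;

(b) differentials $d$ and $d'$ on $T=T_0[t]$, both congruent to $d_0$ modulo $t$, which make $T$ into a semi-free weighted commutative dg $k[t]$-algebra, and quasi-isomorphisms $(T,d)/(t-1)\to A$ and $(T,d')/(t-1)\to B$;

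(c) a semi-free weighted associative dg $k[t]$-algebra $(U,D)$, a surjective quasi-isomorphism $f:U\to(T,d)$, and a map $g:U\to(T,d')$ of weighted dg $k[t]$-algebras which is congruent to $f$ modulo $t$.\end{prp}

The proof is given in (\ref{proofab}) and (\ref{proofc}). The next argument takes a logarithm among associative derivations and an exponential among commutative ones. This scheme is due to \cite{C1}; here the passage from one kind of derivation to the other is provided by (\ref{der}).

\begin{thm}\label{types}Assume that $(n+1)!$ is invertible in $k$. If two $n$-truncated objects of $\cS(k)$ (resp. $\cC(k)$) are equivalent in $\cA(k)$, then they are equivalent in $\cS(k)$ (resp. $\cC(k)$).\end{thm}

\begin{proof}By (\ref{equiv}), it suffices to treat commutative dg algebras $A$ and $B$. Choose data as in (\ref{filtered}). The $t$-adic filtration of $T$ is finite in each degree and weight, so that $(T,d)$ is $n$-truncated. We are free to replace $d'$ by $\beta d'\beta^{-1}$ and $g$ by $\beta g$, where $\beta$ is any automorphism of the bigraded $k[t]$-algebra $T$ which is the identity modulo $t$. We show by induction that one can arrange $d\equiv d'$ modulo $t^{n+1}$.

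Assume that $d\equiv d'$ modulo $t^r$, where $1\leq r\leq n$. Let $N=tT/t^{r+1}T$, with differential $d$. This is an $n$-truncated module over $(T,d)$. The difference $\xi=d'-d$ defines a $k[t]$-linear derivation $T\to N$ of degree $-1$ whose values are divisible by $t^r$. It is a cycle, since $[d,\xi]=-\xi^2$ is divisible by $t^{2r}$.\vspace{1ex}

\noindent(i) \emph{The derivation $\xi f$ is a boundary.} Since $U$ and $T$ are free over $k[t]$, the map $f$ remains a surjective quasi-isomorphism modulo any power of $t$. Hence
$$U/t^r\to T/t^r\times_{T/t}U/t$$
is a surjective quasi-isomorphism. As $U$ is semi-free, there is a dg endomorphism of $U/t^r$ which is the identity modulo $t$ and whose composite with $f$ is $g$. By lifting its values on generators, we obtain an endomorphism $\alpha$ of the graded $k[t]$-algebra $U/t^{r+1}$ such that $f\alpha=g$. The commutator $[D,\alpha]$ takes values divisible by $t^r$, and
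$$f[D,\alpha]=dg-gD=(d-d')g=-\xi f.$$
Since $r!$ is invertible, we can form
$$\theta=\sum_{j=1}^r\frac{(-1)^{j-1}}{j}(\alpha-1)^j.$$
The identity $\log((1+X)(1+Y))=\log(1+X)+\log(1+Y)$ holds in the ring $\ZZ[1/r!][X,Y]/(X,Y)^{r+1}$. Applied to $X=(\alpha-1)\otimes1$ and $Y=1\otimes(\alpha-1)$, it shows that $\theta$ is a derivation. As $\alpha-1$ takes values divisible by $t$, we have $[D,(\alpha-1)^j]=0$ for $j\geq2$. Thus $[D,\theta]=[D,\alpha]$, and $f\theta\in\Der(U,N)$ has boundary $-\xi f$.\vspace{1ex}

\noindent(ii) \emph{Correction of $d'$.} We apply (\ref{der}) over the ring $k[t]$, with $m=n+1$, to the module $N[1]$. This gives a derivation $\sigma:T\to N$ of degree $0$ with $[d,\sigma]=\xi$. Passing to its component of weight $0$, we may assume that $\sigma$ preserves weights. Then $\beta=\sum_{j=0}^r\sigma^j/j!$ is an algebra automorphism of $T/t^{r+1}$. As before, $[d,\sigma^j]=0$ for $j\geq 2$, so that
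$$d\beta=\beta d+\xi=\beta d'\quad\text{modulo }t^{r+1}.$$
Lift $\beta$ on generators to an endomorphism of the bigraded $k[t]$-algebra $T$. The lift is the identity modulo $t$, and is therefore invertible in each degree and weight. We have $\beta d'\beta^{-1}\equiv d$ modulo $t^{r+1}$, which completes the induction.\vspace{1ex}

Now put $t=1$. The differentials $d$ and $d'$ become differentials on $T_0$ which differ from $d_0$ by terms raising the weight. They differ from each other by terms raising the weight by more than $n$. Let $J\subset T_0$ be the sum of the components of weight $>n$. This is a dg ideal for both differentials, and the two differentials agree on $T_0/J$. Since $H$ vanishes in weights $>n$, the complex $(J,d_0)$ is acyclic. The weight filtration is finite in each degree, so $J$ is acyclic for $d$ and $d'$ as well. We obtain quasi-isomorphisms of commutative dg algebras
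$$A\leftarrow(T_0,d)\to T_0/J\leftarrow(T_0,d')\to B,$$
as required.\end{proof}

\section{Sharpness of the bounds}

We assume in (\ref{veronese}) and (\ref{kernel}) that $p$ is finite, and we choose a residue field $\KK$ of $k$ of characteristic $p$. A single cohomology class will show that both comparison theorems fail one degree higher.

\begin{tit}\emph{The Veronese cone.}\label{veronese}\end{tit}

Let $R_k\subset k[x_0,\dots,x_p]$ be the subalgebra spanned by the monomials whose total degree is divisible by $p$. It is free as a $k$-module. We put $R=R_k\otimes_k\KK$. Cotangent complexes, differential forms and Hochschild homology of $R$ are taken over $\KK$.

Let $V\subset\Spec\,R$ be the complement of the vertex. The projection $q:V\to\PP^p$ is the $\mathbb{G}_m$-torsor associated with $\cO(p)$. In particular, $V$ is smooth, and the line bundle $\cL=q^*\cO(1)$ has trivial $p$-th power. Let $c\in H^1(V,\Omega^1_V)$ be the first Chern class of $\cL$. We claim that
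$$c^p\neq0\quad\text{in }H^p(V,\Omega^p_V).$$
Over the standard charts of $\PP^p$, the functions $u_i=x_i^p$ are fibre coordinates on $V$. Their ratios are $p$-th powers of functions on the overlaps, so the forms $du_i/u_i$ agree there. Hence $\Omega^1_V=q^*\Omega^1_{\PP^p}\oplus\cO_V$, and $q^*\Omega^p_{\PP^p}$ is a direct summand of $\Omega^p_V$. Moreover, $\cO_{\PP^p}$ is a direct summand of $q_*\cO_V$. Thus $H^p(\PP^p,\Omega^p)\to H^p(V,\Omega_V^p)$ is injective. The claim follows, because the $p$-th power of the hyperplane class generates $H^p(\PP^p,\Omega^p)=\KK$.\vspace{1ex}

The use of a $p$-torsion line bundle in the following proof is taken from \cite{ABM}.

\begin{prp}\label{kernel}For the algebra $R$, the map
$$\pi^*:[L[1],\Omega^p_R[p+1]]\to[F^1,\Omega_R^p[p+1]]$$
is not injective.\end{prp}

\begin{proof}Let $b$ be the composite of the boundary map and the truncation map
$$F^1/F^p\to\gr^p[1]=(\Lambda^pL)[p+1]\to\Omega_R^p[p+1].$$
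Take $e$ as in (\ref{split}a), for $n=p-1$. It acts on $\gr^p$ by $\sum c_aa^p=\sum c_aa=1$, since we are in characteristic $p$. Hence $b=be^{p-1}$, so that $b$ is null on $F^2/F^p$. We may thus write $b=o\pi$ for some $o\in[L[1],\Omega^p_R[p+1]]$. The boundary map is null on $F^1$, so $\pi^*(o)=0$. It remains to show that $b\neq0$.

Assume that $b=0$. Then $\gr^p\to\Omega^p_R[p]$ extends over $F^1/F^{p+1}$. We pass to the associated quasi-coherent complexes on $V$, where $\gr^p=\Omega^p_V[p]$, and conclude that
$$i:H^p(V,\Omega^p_V)\to H^0(V,F^1/F^{p+1})$$
is injective.

On the other hand, the Chern character (or Dennis trace) is a homomorphism $\mathrm{ch}$ from the Picard group of $V$ to the units of the commutative $\KK$-algebra $H^0(V,\HH)$. The element $z=\mathrm{ch}(\cL)-1$ lies in the summand $H^0(V,F^1)$, and its image in $H^0(V,\gr^1)=H^1(V,\Omega^1_V)$ is $c$, up to sign. On $V$, the filtration $F^j=\tau_{\geq j}\HH$ is multiplicative. Hence $z^p$ lifts to $H^0(V,F^p)$ with leading term $\pm c^p$, and the image of $z^p$ in $H^0(V,F^1/F^{p+1})$ is $\pm i(c^p)$. But
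$$z^p=\mathrm{ch}(\cL)^p-1=\mathrm{ch}(\cL^{\otimes p})-1=0.$$
Therefore $c^p=0$, which contradicts (\ref{veronese}).\end{proof}

We can now state the complete result.

\begin{thm}\label{main}Let $k$ be a commutative ring and $n\geq0$. Consider either of the forgetful functors
$$\Ho\,\cS_{\leq n}(k)\to\Ho\,\cA(k),\qquad\Ho\,\cC_{\leq n}(k)\to\Ho\,\cA(k).$$

(a) The functor is faithful if and only if $n!$ is invertible in $k$.

(b) The functor is injective on isomorphism classes if and only if $(n+1)!$ is invertible in $k$.\end{thm}

\begin{proof}The conditions are sufficient by (\ref{maps}) and (\ref{types}). For their necessity, we assume $p$ finite and exhibit counterexamples which are $p$-truncated resp. $(p-1)$-truncated. Since $p\leq2p-2$, it suffices by (\ref{equiv}) to do this in $\cS(k)$.

Let $o$ be a non-zero element of the kernel in (\ref{kernel}), and put $C=R\oplus\Omega^p_R[p]$. The algebra $C$ is the pullback of the zero section of $R\oplus\Omega^p_R[p+1]$ along itself. In both theories, homotopy classes of sections of $C\to R$ therefore correspond to classes of loops in $\Map(R,R\oplus\Omega^p_R[p+1])$. By (\ref{loops}), the class $o$ defines a section $s_o$ which is homotopic to the zero section $s_0$ in $\cA(\KK)$, but not in $\cS(\KK)$. Here, homotopies are automatically homotopies over $R$, since $R$ is discrete.

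Let $\iota:R_k\to R$ be the reduction map. As $R_k$ is flat over $k$, composition with $\iota$ identifies $\Map_{\cS(\KK)}(R,C)$ with $\Map_{\cS(k)}(R_k,C)$. The maps $s_o\iota$ and $s_0\iota$ are thus not homotopic in $\cS(k)$, although they are homotopic in $\cA(k)$. This proves (a).

Let $B$ be the pullback of $s_o$ and $s_0$. It has $\pi_0B=R$, $\pi_{p-1}B=\Omega^p_R$ and no other homotopy. In $\cA(k)$, it is equivalent to the pullback of $s_0$ along itself, which is $R\oplus\Omega_R^p[p-1]$. If these two algebras were equivalent in $\cS(k)$, then $B\to\pi_0B$ would have a section in $\cS(k)$. The map $\iota$ would then lift to $B$, and this would give a homotopy between $s_o\iota$ and $s_0\iota$ in $\cS(k)$. This proves (b).\end{proof}

\begin{exms}\label{examples}\mbox{}

\begin{stit}\emph{Fields.}

Over a field of characteristic $p$, an associatively formal commutative dg algebra with homology in degrees $0,\dots,p-2$ is formal as a commutative dg algebra. The normalization of the algebra $B$ above is associatively formal, has homology in degrees $0$ and $p-1$, and is not formal as a commutative dg algebra. In particular, each of the theorems of \cite{C1} and \cite{C2} recalled in the Introduction fails over every field of positive characteristic.\end{stit}

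\begin{stit}\emph{Commutative dg rings.}

For $k=\ZZ$ we have $p=2$. The homotopy category of commutative dg rings with homology in degrees $0$ and $1$ maps faithfully to the homotopy category of dg rings. This functor already identifies non-isomorphic objects, and it ceases to be faithful when homology in degree $2$ is allowed. Both counterexamples come from the ring $\ZZ[x^2,y^2,z^2,xy,yz,zx]$.\end{stit}

\begin{stit}\emph{Rings containing $\QQ$.}

For a $\QQ$-algebra $k$, both comparison theorems hold for all non-negatively graded algebras with bounded homology, whether or not this homology is flat over $k$.\end{stit}
\end{exms}

\section{Appendix}

We prove Proposition (\ref{filtered}). Parts (a) and (b) are a form of the filtered models of Halperin and Stasheff \cite{HS}. Their construction is made over a field of characteristic zero, so we give an argument which is valid over any ring. The \emph{excess} of an element of a weighted complex is its degree minus its weight. Differentials lower the excess by one, and multiplication by $t$ raises it by one.

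\begin{tit}\emph{The Rees algebra.}\label{rees}\end{tit}

For an associative dg algebra $A$ and $w\in\ZZ$, let $\tau_{\geq w}A$ be the subcomplex formed by the cycles of degree $w$ and all elements of higher degree. The sum
$$\hat A=\bigoplus_{w\in\ZZ}\tau_{\geq w}A$$
is a weighted dg $k[t]$-algebra, on which $t$ acts by the inclusions $\tau_{\geq w}A\subset\tau_{\geq w-1}A$. It has no $t$-torsion and no elements of negative excess. It is commutative if $A$ is. Taking the homology class of a cycle of excess zero defines a natural map $\hat A\to H_*(A)$, which induces a surjective quasi-isomorphism $\hat A/t\to H_*(A)$. The functor $A\mapsto\hat A$ preserves quasi-isomorphisms. Finally, $\hat A/(t-1)=A$. Reduction modulo $t-1$ is exact on weighted $k[t]$-modules, since it amounts to inverting $t$ and taking the part of weight zero.

\begin{tit}\emph{Proof of Proposition (\ref{filtered}), parts (a) and (b).}\label{proofab}\end{tit}

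We construct $T_0$ as the union of semi-free algebras $T_0^{(s)}$ over $H$, for $s\geq0$, such that the cone of $T_0^{(s)}\to H$ has no homology of excess $\leq s$. The algebra $T_0^{(0)}$ is free on cycles of excess $0$ whose images generate $H$. The algebra $T_0^{(s+1)}$ is obtained by adjoining variables of excess $s+1$ which kill the kernel of $H_*(T_0^{(s)})\to H$ in excess $s$. All weights and excesses are non-negative. This gives (a), and the map $T_0\to H$ is surjective.

We next define, by induction on $s$, a differential $d$ on $T^{(s)}=T_0^{(s)}[t]$ which lifts $d_0$, together with a map $\phi:T^{(s)}\to\hat A$ over $H$. For $s=0$, we put $d=0$ and send the generators to representing cycles.

Assume that $d$ and $\phi$ are defined on $T^{(s)}$, and let $K$ be the cone of $\phi$. It has no $t$-torsion, and its $t$-adic filtration is finite in each degree and weight. By (\ref{rees}), $K/t$ is quasi-isomorphic to the cone of $T_0^{(s)}\to H$, and thus has no homology of excess $\leq s$. The same then holds for each $t^jK/t^{j+1}K$, and hence for $tK$. Consequently, every cycle of $K/t$ of excess $s+1$ lifts to a cycle of $K$.

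Let $v$ be a generator of excess $s+1$. The cycle $d_0v$ maps to zero in $H$, so its image in $\hat A/t$ is the boundary of some element $\bar a$. The pair $(d_0v,\bar a)$ defines a cycle of $K/t$ of excess $s+1$. Lifting it, we obtain a cycle $z\in T^{(s)}$ congruent to $d_0v$ modulo $t$, and an element $a\in\hat A$ with $da=\phi(z)$. We put $dv=z$ and $\phi(v)=a$. Both $v$ and $a$ map to zero in $H$, because their excess is positive.

The resulting map $\phi:(T,d)\to\hat A$ is a quasi-isomorphism modulo $t$. By the finiteness of the $t$-adic filtrations, it is a quasi-isomorphism, and it remains one modulo $t-1$. The same construction for $B$, with the same $T_0$, yields $d'$ and a quasi-isomorphism $(T,d')\to\hat B$ over $H$.\qed

\begin{tit}\emph{Proof of Proposition (\ref{filtered}), part (c).}\label{proofc}\end{tit}

Weighted associative dg $k[t]$-algebras form a model category, with quasi-isomorphisms as weak equivalences and surjections in positive degrees as fibrations; semi-free algebras are cofibrant, cf. \cite{SS}. We regard $H$ and $T_0$ as $k[t]$-algebras on which $t$ acts by zero. Choose a semi-free algebra $U$ and a surjective quasi-isomorphism $f:U\to(T,d)$.

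The given equivalence between $A$ and $B$ is represented by a zigzag of quasi-isomorphisms of associative dg algebras. By (\ref{rees}), it induces a zigzag of quasi-isomorphisms between $\hat A$ and $\hat B$ over $H$. By (\ref{proofab}), $U$ and $(T,d')$ are thus weakly equivalent in the slice category over $H$. The first is cofibrant and the second is fibrant, so there is a map $g:U\to(T,d')$ over $H$.

The reductions $\bar f,\bar g:U\to T_0$ have the same composite with the trivial fibration $T_0\to H$, and are therefore left homotopic. We lift this homotopy along the fibration $(T,d')\to T_0$, starting at $g$. Its other end is a map $U\to(T,d')$ whose reduction modulo $t$ is $\bar f$.\qed

\end{document}
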